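\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\numberwithin{equation}{section}

\newcommand{\CARD}{{\rm CARD}}
\newcommand{\REG}{{\rm REG}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}


\begin{document}

\title[Easton's theorem for a $\lambda$-supercompact cardinal]{A short proof of Easton's theorem for a $\lambda$-supercompact cardinal}
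\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume $\GCH$, and let $F$ be an Easton function under which $\kappa$ is closed. Suppose that $\lambda>\kappa$ is regular and that $j:V\to M$ is a $\lambda$-supercompactness embedding for $\kappa$ with $H(F(\lambda))\subseteq M$ and $|j(F)(\gamma)|=F(\gamma)$ for all regular $\gamma\leq\lambda$. Cody, Friedman and Honzik proved that $F$ is then the continuum function on the regular cardinals in a cardinal-preserving extension where $\kappa$ is $\lambda$-supercompact.

We give a short, self-contained proof. The auxiliary forcing is defined in the ground model, where its closure and chain condition are easy to check. When $F(\lambda)$ is singular, a single recursion choosing compatible conditions takes the place of the matrix construction in the earlier proof.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the following problem, raised by Cody and Magidor \cite{CM}.

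\begin{question}\label{mainquestion}
Starting from $\GCH$, which functions can be made into the continuum function on the regular cardinals without destroying the $\lambda$-supercompactness of $\kappa$, and how strong an embedding does this take?
\end{question}

In the absence of large cardinals, Easton \cite{Easton} showed that one can realize any $F:\REG\to\CARD$ such that
\begin{itemize}
\item[(E1)] $\cf(F(\gamma))>\gamma$ for every regular $\gamma$, and
\item[(E2)] $F(\gamma)\leq F(\delta)$ whenever $\gamma<\delta$ are regular.
\end{itemize}
Menas \cite{Menas} used an iteration of Easton products to realize locally definable such functions while preserving full supercompactness. For a measurable cardinal, Woodin obtained a failure of $\GCH$ from an optimal hypothesis by adding an auxiliary generic and altering it by hand, a technique known as surgery (see \cite[Section 25]{Handbook}). Friedman and Honzik \cite{FH08} later treated general Easton functions for measurable cardinals. Failures of $\GCH$ at $\lambda$ with $\kappa$ being $\lambda$-supercompact were studied in \cite{Cody} and \cite{FH12}, and \cite{CM} controls the continuum function throughout $[\kappa,\lambda]$. The global answer to Question \ref{mainquestion} is due to Cody, Friedman and Honzik.

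\begin{theorem}[\cite{CFH}]\label{maintheorem}
Assume $\GCH$ and let $F:\REG\to\CARD$ satisfy {\rm(E1)} and {\rm(E2)}. Let $j:V\to M$ be an elementary embedding whose critical point $\kappa$ is closed under $F$, and let $\lambda>\kappa$ be regular. Suppose that $M^\lambda\subseteq M$, that $H(F(\lambda))\subseteq M$, and that $|j(F)(\gamma)|^V=F(\gamma)$ for all regular $\gamma\leq\lambda$. Then in some forcing extension with the same cardinals and cofinalities, $\kappa$ is $\lambda$-supercompact and $2^\delta=F(\delta)$ for all regular $\delta$.
\end{theorem}

Our purpose is to prove Theorem \ref{maintheorem} more simply. The only other proof we know is that of \cite{CFH}. Like it, we use Menas's iteration, an auxiliary forcing and surgery. There are three main differences.

First, one needs a generic over the target model for its Easton product on the interval $(\lambda,F(\lambda)]$. In \cite{CFH} this step is outlined, and the details are referred to \cite[Lemma 3.9, Sublemmas 3.12 and 3.13]{FH08}. For singular $F(\lambda)$ it involves a matrix of conditions and a twisting of the generic by an automorphism. We keep two ideas from that argument: restricting an outer generic to the inner model, and reducing dense sets to initial segments of the product. But we ask only that the reducing conditions be pairwise compatible, and so they can be chosen one at a time. The complete argument is Lemma \ref{middle}.

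Second, the auxiliary forcing of \cite{CFH} and \cite{CM} comes from factoring an embedding that has already been lifted. Its distributivity and chain condition must then be recovered in a model where $\GCH$ may fail. Ours is an ultrapower of a termspace forcing, formed in $V$. There it is ${\leq}\lambda$-closed and $\lambda^{++}$-c.c.\ (Lemma \ref{mild}), so it behaves like one more factor at $\lambda^+$ in Easton's product, and no factor embedding is needed. Termspace forcing is due to Laver. The idea of preparing the generic for the image of Cohen forcing in advance is known in the setting of measurable and strong cardinals, from work of Woodin, Gitik and Shelah \cite{GS} and Cummings \cite{Cummings92}; see also Honzik \cite{Honzik}.

Third, we lift the embedding only twice, and never through forcing above $\lambda$. A normal measure can be read off at that point.

The surgery in Lemma \ref{surgery} is a condensed form of the argument of \cite{CM}, phrased with partial master conditions in the manner of Magidor \cite{Magidor}. We use no result from \cite{CFH}, \cite{CM} or \cite{FH08} without proof.

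\section{Preliminaries}

From now on $\GCH$ holds in $V$, and $F$, $j$, $\kappa$, $\lambda$ are as in Theorem \ref{maintheorem}. We write
\[\theta=F(\lambda)\qquad\text{and}\qquad F'=j(F).\]
Thus $\cf(\theta)>\lambda$ and $\theta^\lambda=\theta$. We use the following textbook facts (see \cite[Chapter 15]{Jech} and \cite{Handbook}).

\begin{itemize}
\item (Easton's lemma) If $\A$ is $\delta^+$-c.c.\ and $\B$ is ${\leq}\delta$-closed, then every $\delta$-sequence of ordinals added by $\A\times\B$ is added by $\A$.
\item (Closure) An inner model $N$ of $\ZFC$ is closed under $\lambda$-sequences as soon as it contains all $\lambda$-sequences of ordinals. If $N$ is closed under $\lambda$-sequences in $V'$, and $G$ is $V'$-generic for a forcing in $N$ that is $\lambda^+$-c.c.\ in $V'$, then $N[G]$ is closed under $\lambda$-sequences in $V'[G]$.
\item (Lifting) Let $i:N_0\to N_1$ be elementary, let $G$ be $N_0$-generic for $\A$, and let $G'$ be $N_1$-generic for $i(\A)$. If $i[G]\subseteq G'$, then $i$ extends to an elementary embedding $N_0[G]\to N_1[G']$ sending $G$ to $G'$.
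\end{itemize}

For an interval $I$, the Easton product $\Q^F_I$ consists of the partial functions $p$ from
\[\{(\gamma,\alpha,\beta)\mid\gamma\in I\cap\REG,\ \alpha<\gamma,\ \beta<F(\gamma)\}\]
to $2$ such that $|p_{\leq\gamma}|<\gamma$ for all regular $\gamma\in I$, ordered by reverse inclusion. Here $p_{\leq\gamma}$ is the restriction of $p$ to the triples with first entry at most $\gamma$, and $p_{>\gamma}$ is the rest of $p$. Such a product $\R$ factors as $\R_{\leq\gamma}\times\R_{>\gamma}$ at any cardinal $\gamma$. In $\R_{>\gamma}$, the union of at most $\gamma$ pairwise compatible conditions is a condition. If $\gamma^{<\gamma}=\gamma$, then $\R_{\leq\gamma}$ is $\gamma^+$-Knaster.

The \emph{support} of a set of conditions is the union of their domains. The conditions of $\R$ contained in a given function $c$ always form a filter. We call $c$ \emph{generic} for $\R$ over a model if this filter is.

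Let $C$ be the closed unbounded class of limit cardinals, including $\omega$, that are closed under $F$. For $\zeta\in C$, let $\P_\zeta$ be the Easton-support iteration of length $\zeta$ which at each stage $\eta\in C$ forces with $\Q^F_{[\eta,\eta')}$ as computed in $V^{\P_\eta}$, where $\eta'$ is the next element of $C$. The other stages are trivial. As usual for such iterations, the tail from a stage $\eta\in C$ is ${<}\eta$-directed closed in $V^{\P_\eta}$ \cite[Section 7]{Handbook}.

For regular $\delta$, call a forcing in $V$ \emph{$\delta$-small} if it is $\delta^+$-c.c.\ and has a dense subset of size at most $F(\delta)$. Suppose that all $\delta$-sequences of ordinals in some extension of $V$ are added by a $\delta$-small forcing. Then in that extension no regular cardinal above $\delta$ has acquired cofinality $\delta$, and $2^\delta\leq (F(\delta)^\delta)^V=F(\delta)$. The next lemma goes back to Menas \cite{Menas}.

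\begin{lemma}\label{menas}
Let $\zeta\in C$ and let $\delta\geq\zeta$ be regular. Then $\P_\zeta$ has size at most $\delta$, preserves cofinalities and forces $\delta^{<\delta}=\delta$. Consequently $\P_\zeta*\dot\Q^F_{[\zeta,\delta]}$ is $\delta$-small.
\end{lemma}

\begin{proof}
We use induction on $\zeta$. Counting nice names, $\P_\zeta$ has size at most $\zeta$ if $\zeta$ is regular, and at most $2^\zeta=\zeta^+$ otherwise. Let $\gamma<\zeta$ be regular and let $\eta=\max(C\cap(\gamma+1))$. By Easton's lemma and the closure of tails, the $\gamma$-sequences of ordinals in $V^{\P_\zeta}$ are added by $\P_\eta*\dot\Q^F_{[\eta,\gamma]}$, which is $\gamma$-small by induction. Together with the bound on $|\P_\zeta|$, this shows that cofinalities are preserved and that $\zeta$ remains a strong limit.

It remains to see that $2^\nu=\nu^+$ in $V^{\P_\zeta}$ for all cardinals $\nu\geq\zeta$. Counting names gives this unless $\nu=\zeta$ is singular. In that case $2^\zeta=\zeta^{\cf(\zeta)}=\zeta^+$, because the $\cf(\zeta)$-sequences are added by a forcing of size less than $\zeta$.
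\end{proof}

\begin{remark}\label{above}
The inequality $\lambda<j(\kappa)$ is implicit in \cite{CFH}, and assuming it loses nothing. Let $j^n:V\to M_n$ be the $n$-fold composite of $j$, where $M_1=M$ and $M_{n+1}=j(M_n)$. Suppose $j^n$ satisfies the hypotheses of Theorem \ref{maintheorem}. By elementarity, $M$ thinks that $M_{n+1}$ is closed under $j(\lambda)$-sequences and includes $H(j(\theta))$, and that $|j^{n+1}(F)(\gamma)|=F'(\gamma)$ for regular $\gamma\leq j(\lambda)$. So $j^{n+1}$ satisfies the hypotheses too. By Kunen's theorem \cite{Kunen}, the pointwise image under $j$ of $\sup_n j^n(\kappa)$ is not in $M$. Hence $j^n(\kappa)>\lambda$ for some $n$, and we replace $j$ by $j^n$. Since $j(\kappa)$ is closed under $F'$, we now have $\theta\leq F'(\lambda)<j(\kappa)$.
\end{remark}

\begin{remark}\label{extender}
As in \cite{CFH}, we may also assume that
\begin{equation}\label{seeds}
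M=\{j(h)(j[\lambda],a)\mid h:P_\kappa\lambda\times H(\kappa)\to V,\ a\in H(\theta)\}.
\end{equation}
Indeed, by the Tarski--Vaught test the right side is an elementary submodel $X$ of $M$, and it includes $\ran(j)\cup\{j[\lambda]\}\cup H(\theta)$. It is closed under $\lambda$-sequences, since $\langle j(h_\xi)(j[\lambda],a_\xi)\mid\xi<\lambda\rangle$ is definable from $j(\langle h_\xi\mid\xi<\lambda\rangle)$, $j[\lambda]$ and $\langle a_\xi\mid\xi<\lambda\rangle$, and the last of these lies in $H(\theta)$ because $\cf(\theta)>\lambda$. The transitive collapse $\pi$ of $X$ fixes $H(\theta)$ pointwise, so $F(\gamma)\leq\pi(F'(\gamma))\leq F'(\gamma)$ for regular $\gamma\leq\lambda$. Thus $\pi\circ j$ satisfies all our hypotheses as well as \eqref{seeds}.
\end{remark}

The domain $P_\kappa\lambda\times H(\kappa)$ has size $\lambda$, so there are only $\lambda^+$ functions from it to $\lambda^+$. Also $H(\theta)=H(\theta)^M$ has size $\theta$ in $M$. Therefore \eqref{seeds} shows that
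\begin{equation}\label{cover}
\text{$j(\lambda^+)$ is a union of $\lambda^+$ sets in $M$, each of size at most $\theta$ in $M$.}
\end{equation}
In particular $|j(\kappa)|=\theta$. We record the usual consequence for building generics.

\begin{lemma}\label{rows}
Let $N$ be an extension of $M$ by a forcing of size at most $j(\lambda)$. Suppose $N$ is contained in a generic extension $V'$ of $V$ and is closed under $\lambda$-sequences there. Let $\R\in N$ be a forcing of size at most $j(\lambda)$ in $N$. Then the following hold in $V'$.
\begin{enumerate}
\item The dense open subsets of $\R$ in $N$ can be listed as $\langle D_{i,\alpha}\mid i<\lambda^+,\ \alpha<\theta\rangle$ so that each row $\langle D_{i,\alpha}\mid\alpha<\theta\rangle$ belongs to $N$.
\item If $\R$ is ${\leq}\lambda$-closed in $N$, then any $\lambda^+$ dense sets are met by a descending sequence, starting below any given condition.
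\item If $\R$ is ${\leq}\theta$-closed in $N$, then every condition belongs to an $N$-generic filter.
\end{enumerate}
\end{lemma}

\begin{proof}
In $N$ there are at most $j(\lambda^+)$ subsets of $\R$, so (1) follows from \eqref{cover}. For (2), meet the sets one by one. At a limit stage the sequence built so far is in $N$ and hence has a lower bound. For (3), apply (2) to the intersections of the rows.
\end{proof}

\section{Proof of Theorem \ref{maintheorem}}

Let $\lambda_0=\max(C\cap(\lambda+1))$ and $\P=\P_{\lambda_0}$. Then $\kappa\leq\lambda_0$ and $|\P|\leq\lambda$. Let $G$ be $V$-generic for $\P$, put $W=V[G]$, and define in $W$
\[\Q=\Q^F_{[\lambda_0,\lambda]}\qquad\text{and}\qquad\E=\Q^F_{(\lambda,\infty)}.\]
The model witnessing the theorem will be
\[V^*=W[g\times H\times K],\]
where $g\times H\times K$ is $W$-generic for $\Q\times\E\times\S$. The set forcing $\S\in V$ is defined in Section \ref{sectionaux}, and $H$ is required to contain a condition supplied by Lemma \ref{middle}. Being a set-generic extension of an Easton extension of $W$, the model $V^*$ satisfies $\ZFC$.

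\subsection{Lifting the embedding through $\P$}

Since $M^\lambda\subseteq M$ and $|F'(\gamma)|=F(\gamma)$ for regular $\gamma\leq\lambda$, the classes $C$ and $j(C)$ agree up to and including $\lambda$, and $F$ and $F'$ agree below $\lambda_0$. Let $\rho$ be the least element of $j(C)$ above $\lambda_0$. Then $\rho>\lambda$, so $\theta\leq F'(\lambda)<\rho<j(\kappa)$. Thus
\[j(\P)\cong\P*\dot\B*\dot\P_{\rm tail},\]
where $\B$ is $\Q^{F'}_{[\lambda_0,\rho)}$ as computed in $M[G]$, and $\P_{\rm tail}$ is forced to be ${\leq}\theta$-directed closed. Write $\B=\B_0\times\B_1\times\B_2$, the three factors corresponding to the intervals
\[[\lambda_0,\lambda],\qquad(\lambda,\theta],\qquad(\theta,\rho).\]
We find generics for them from right to left.

The model $M[G]$ is closed under $\lambda$-sequences in $W$. So Lemma \ref{rows}(3) gives an $M[G]$-generic $G_2\in W$ for $\B_2$. Put $N=M[G][G_2]$, which is again closed under $\lambda$-sequences in $W$. As $G_2$ adds no $\theta$-sequences to $M[G]$, the product $\B_1$ is the same whether computed in $M[G]$ or in $N$, and $N$ satisfies $\gamma^{<\gamma}=\gamma$ for its regular cardinals $\gamma\in(\lambda,\theta]$. Moreover,
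\begin{equation}\label{bounded}
\text{every bounded subset of $\theta$ in $W$ belongs to $N$,}
\end{equation}
because it has a $\P$-name in $H(\theta)$. In particular, $N$ and $W$ agree about cardinalities and cofinalities below $\theta$.

\begin{lemma}\label{middle}
There is $e\in\E$ such that, whenever $H\subseteq\E$ is $W$-generic and $e\in H$, there is in $W[H]$ an $N$-generic filter for $\B_1$.
\end{lemma}

\begin{proof}
Write $\R=\B_1$, and let $\E'$ be $\Q^{F'}_{(\lambda,\theta]}$ as computed in $W$. For regular $\gamma\in(\lambda,\theta]$ we have $|F'(\gamma)|\leq|j(\kappa)|=\theta\leq F(\gamma)$. So, after a renaming of coordinates, $\E'$ is a factor of $\E$, and it suffices to prove the lemma for $\E'$.

We first check that for any $W$-generic $H\subseteq\E'$ and any $\gamma\in(\lambda,\theta]$ that is regular in $W$,
\begin{equation}\label{initial}
\textstyle\bigcup H\text{ is generic for $\R_{\leq\gamma}$ over $N$.}
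\end{equation}
Let $A\in N$ be a maximal antichain of $\R_{\leq\gamma}$, with support $Y$. By the chain condition, $N$ has an injection of $Y$ into $\gamma$. If $q\in\E'$, then $q\restrict Y$ has size less than $\gamma$, so this injection codes it by a bounded subset of $\gamma$. By \eqref{bounded}, $q\restrict Y\in\R_{\leq\gamma}$. Take $a\in A$ compatible with $q\restrict Y$. As $\dom(a)\subseteq Y$, we have $q\cup a\in\E'$. Now \eqref{initial} follows by density.

If $\theta$ is regular in $W$, we are done, with $e=\emptyset$. So suppose that $\mu=\cf(\theta)<\theta$, and recall that $\lambda^+\leq\mu$. Fix a sequence $\langle\gamma_\xi\mid\xi<\mu\rangle$ of regular cardinals in $(\mu,\theta)$ that is cofinal in $\theta$. If $\theta$ is singular in $N$, then its cofinality there is regular in $W$ and hence equals $\mu$; in that case we take the sequence in $N$.

List the dense open subsets of $\R$ in $N$ as in Lemma \ref{rows}(1). For $i<\lambda^+$ and $\xi<\mu$, let $E_{i,\xi}\in N$ be the set of those $p\in\R_{>\mu}$ such that, for every $\alpha<\gamma_\xi$,
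\[\{a\in\R_{\leq\gamma_\xi}\mid a\cup p_{>\gamma_\xi}\in D_{i,\alpha}\}\text{ is dense in }\R_{\leq\gamma_\xi}.\]
This set is open in $\R_{>\mu}$, and Easton's argument, carried out in $N$, shows that it is dense. Namely, to handle one $\alpha$, choose pairwise incompatible $a_\nu\in\R_{\leq\gamma_\xi}$ and descending $p_\nu\in\R_{>\gamma_\xi}$ below $p_{>\gamma_\xi}$ with $a_\nu\cup p_\nu\in D_{i,\alpha}$, until the $a_\nu$ form a maximal antichain. This happens before stage $\gamma_\xi^+$, so we can replace $p_{>\gamma_\xi}$ by $\bigcup_\nu p_\nu$. By closure we can do this for all $\alpha<\gamma_\xi$ in turn.

We claim that in $W$ there are pairwise compatible conditions $r_{i,\xi}\in E_{i,\xi}$, for $i<\lambda^+$ and $\xi<\mu$.

\smallskip
{\bf Case I:} $\theta$ is singular in $N$. For each $i$ the sequence $\langle E_{i,\xi}\mid\xi<\mu\rangle$ is in $N$, where $\R_{>\mu}$ is ${\leq}\mu$-closed. So the $\lambda^+$ sets $\bigcap_{\xi<\mu}E_{i,\xi}$ are dense, and Lemma \ref{rows}(2) proves the claim.

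\smallskip
{\bf Case II:} $\theta$ is regular in $N$. Enumerate the pairs $(i,\xi)$ in order type $\mu$ and choose the conditions recursively. At the stage for $(i,\xi)$, let $q$ be the union of the fewer than $\mu$ conditions already chosen. In $N$, take a maximal antichain $A\subseteq E_{i,\xi}$ of $\R_{>\mu}$, with support $Y$. By the $\theta^+$-c.c.\ there is an injection $b:Y\to\theta$ in $N$.

For each earlier condition $r$, the set $b[Y\cap\dom(r)]$ is bounded in $\theta$, since $\theta$ is regular in $N$. As $\cf(\theta)=\mu$ in $W$, the set $b[Y\cap\dom(q)]$ is bounded too. By \eqref{bounded}, $q\restrict Y$ belongs to $N$ and has size less than $\theta$ there. Also $|q_{\leq\gamma}|<\gamma$ for regular $\gamma\in(\mu,\theta)$, because $q$ is a union of fewer than $\mu$ conditions. Hence $q\restrict Y\in\R_{>\mu}$. Let $r_{i,\xi}\in A$ be compatible with $q\restrict Y$. Its domain lies in $Y$, so it is compatible with $q$. This proves the claim.

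\smallskip
Let $r$ be the union of all the $r_{i,\xi}$, and let $e$ be its restriction to the triples with first entry below $\theta$. Since $r$ is a union of $\mu$ conditions from $\R_{>\mu}$, we have $e\in\E'$. Let $H\subseteq\E'$ be $W$-generic with $e\in H$. Then $r\cup\bigcup H$ is a function, and we check that it is generic for $\R$ over $N$. Given $D_{i,\alpha}$, pick $\xi$ with $\alpha<\gamma_\xi$. By \eqref{initial} and the definition of $E_{i,\xi}$, there is $a\subseteq\bigcup H$ such that $a\cup(r_{i,\xi})_{>\gamma_\xi}\in D_{i,\alpha}$, as required.
\end{proof}

Fix a $W$-generic $g\times H\subseteq\Q\times\E$ with $e\in H$, and let $G_1\in W[H]$ be $N$-generic for $\B_1$.

By closure under $\lambda$-sequences, $\B_0$ equals $\Q^{F'}_{[\lambda_0,\lambda]}$ as computed in $W$. Since $|F'(\gamma)|=F(\gamma)$ for regular $\gamma\leq\lambda$, it is isomorphic in $W$ to $\Q$. Let $G_0$ be the image of $g$ under such an isomorphism. It is generic over $W[H]\supseteq N[G_1]$, so $G_\B=G_0\times G_1\times G_2$ is $M[G]$-generic for $\B$. As $\Q$ is $\lambda^+$-c.c., $M[G][G_0]$ is closed under $\lambda$-sequences in $W[G_0]=W[g]$. By Easton's lemma, $H$ adds no $\lambda$-sequences of ordinals to $W[g]$. Therefore
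\begin{equation}\label{closure}
\begin{gathered}
\text{every generic extension of $M[G][G_0]$ inside $W[g\times H]$}\\
\text{is closed under $\lambda$-sequences in $W[g\times H]$.}
\end{gathered}
\end{equation}

If $p\in G$, then $p\restrict\kappa$ is trivial beyond some stage below $\kappa$. So $j(p)\restrict\rho$ is $p\restrict\kappa$ followed by trivial coordinates, and it lies in $G*G_\B$. The remaining parts of the conditions $j(p)$, for $p\in G$, form a directed subset of $\P_{\rm tail}$ of size at most $\lambda$. By \eqref{closure} this set is in $M[G][G_\B]$, so it has a lower bound. Lemma \ref{rows}(3) gives an $M[G][G_\B]$-generic $G_{\rm tail}\in W[g\times H]$ containing that bound. Hence, in $W[g\times H]$, the embedding lifts to
\[j:W\to M[j(G)],\qquad\text{where }j(G)=G*G_\B*G_{\rm tail}.\]

\subsection{Obtaining a generic for $j(\Q)$ from a forcing in $V$}\label{sectionaux}

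Let $\Delta\in V$ be the support of $\Q$, a set of size $\theta$. Working in $V$, regard each $t\subseteq(\Delta\times2)\times\P$ as the $\P$-name $\{(\check x,p)\mid(x,p)\in t\}$. Let $\T$ consist of all such $t$ with $|t|\leq\lambda$ and $\Vdash_\P t\in\dot\Q$. Order it by letting $t\leq t'$ if $\Vdash_\P t\supseteq t'$. Since $|\P|\leq\lambda$ and conditions in $\Q$ have size less than $\lambda$, every name for a condition in $\Q$ is equivalent to a member of $\T$. Taking unions shows that $\T$ is ${<}\kappa$-closed.

For $f:P_\kappa\lambda\to\T$ in $V$, write $[f]=j(f)(j[\lambda])\in j(\T)$. Let $\S$ be the set of all such functions, with $f\leq f'$ if $[f]\leq[f']$ in $j(\T)$.

\begin{lemma}\label{mild}
In $V$, the forcing $\S$ has size at most $\theta$, is ${\leq}\lambda$-closed and is $\lambda^{++}$-c.c.
\end{lemma}

\begin{proof}
The size is at most $\theta^\lambda=\theta$. Let $\langle f_\xi\mid\xi<\delta\rangle$ be descending, where $\delta\leq\lambda$. Choose $f\in\S$ so that $f(x)$ is a lower bound of $\langle f_\xi(x)\mid\xi\in x\cap\delta\rangle$ whenever this sequence is descending. By elementarity, $[f]$ is a lower bound of $\langle[f_\xi]\mid\xi<\delta\rangle$.

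For $f\in\S$, let $Z_f\subseteq\Delta$ be the set of coordinates mentioned in the values of $f$, so that $|Z_f|\leq\lambda$. Given $\lambda^{++}$ members of $\S$, we may assume by $\GCH$ that the sets $Z_f$ form a $\Delta$-system, with root $Z$. There are only $2^\lambda=\lambda^+$ possibilities for the function $x\mapsto f(x)\cap((Z\times2)\times\P)$. If it is the same for $f$ and $f'$, then $x\mapsto f(x)\cup f'(x)$ is a common extension of $f$ and $f'$.
\end{proof}

Let $K\subseteq\S$ be generic over $W[g\times H]$. Each $[f]$ is a $j(\P)$-name for a condition in $j(\Q)$. Since $K$ is directed,
\[c=\bigcup\{[f]^{j(G)}\mid f\in K\}\]
is a function.

\begin{lemma}\label{transfer}
The function $c$ is generic for $j(\Q)$ over $M[j(G)]$.
\end{lemma}

\begin{proof}
Let $\dot D\in M$ be a $j(\P)$-name that is forced to be a dense open subset of $j(\dot\Q)$. By the maximal principle, $D'=\{t\in j(\T)\mid\ \Vdash t\in\dot D\}$ is dense open in $j(\T)$. By \eqref{seeds}, $D'=j(h)(j[\lambda],a)$ for some $a\in H(\theta)$ and some $h\in V$ whose values are dense open subsets of $\T$.

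Work in $V$. For $x\in P_\kappa\lambda$, let $u(x)=H(F(\otp x))$ if $\otp x$ is a regular cardinal, and let $u(x)=\emptyset$ otherwise. Since $\kappa$ is closed under $F$, the set $u(x)\subseteq H(\kappa)$ has size less than $\kappa$. Moreover, $a\in H(F'(\lambda))^M=j(u)(j[\lambda])$. Given $f\in\S$, use the ${<}\kappa$-closure of $\T$ to choose, for each $x$, a condition $f'(x)\leq f(x)$ lying in $h(x,b)$ for all $b\in u(x)$. Then $f'\leq f$ and $[f']\in D'$.

By density, some $f'\in K$ has $[f']\in D'$. Then $[f']^{j(G)}$ is a member of $\dot D^{j(G)}$ contained in $c$.
\end{proof}

\subsection{Lifting the embedding through $\Q$ by surgery}

Let $m=\bigcup j[g]$. Let $c^*:j(\Delta)\to2$ agree with $m$ on $\dom(m)$ and with $c$ elsewhere.

\begin{lemma}\label{surgery}
The function $c^*$ is generic for $j(\Q)$ over $M[j(G)]$.
\end{lemma}

\begin{proof}
Let $A\in M[j(G)]$ be a maximal antichain of $j(\Q)$. By the chain condition, its support has size at most $j(\lambda)$ in $M[j(G)]$. Since $j(\P)$ has size at most $j(\lambda)$ in $M$, this support is covered by some $Y\subseteq j(\Delta)$ in $M$ with $|Y|^M\leq j(\lambda)$. Write $Y=j(h)(j[\lambda],a)$, where the values of $h\in V$ are subsets of $\Delta$ of size at most $\lambda$. Then $Z=\bigcup\ran(h)$ has size at most $\lambda$, and $Y\subseteq j(Z)$. Put
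\[m_Z=m\restrict j(Z)=\bigcup\{j(q\restrict Z)\mid q\in g\}.\]
As $\lambda^{<\lambda}=\lambda$ in $W$, this is a union of at most $\lambda$ pairwise compatible conditions. By \eqref{closure}, and since $\lambda<j(\kappa)\leq j(\lambda_0)$, it follows that $m_Z\in j(\Q)$.

By genericity, $c\restrict\dom(m_Z)$ is also a condition. So the set of coordinates at which $c$ disagrees with $m_Z$ is in $M[j(G)]$, and flipping the bits at these coordinates is an automorphism of $j(\Q)$ in $M[j(G)]$. It takes $c$ to a generic function that agrees with $c^*$ on $j(Z)$. That function contains a member of $A$, whose domain lies in $j(Z)$. Hence $c^*$ contains it too.
\end{proof}

The generic filter $g^*$ determined by $c^*$ includes $j[g]$. So in $V^*$ the embedding lifts to
\begin{equation}\label{lift}
j:W[g]\to M[j(G)][g^*].
\end{equation}

\subsection{Supercompactness and the continuum function in the final model}

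We first show that every $\lambda$-sequence of ordinals in $V^*$ lies in $W[g]$. In $V$, both $\P$ and $\P*\dot\Q$ are $\lambda^+$-c.c., and $\S$ is ${\leq}\lambda$-closed. By Easton's lemma, $K$ adds no $\lambda$-sequences of ordinals to $W$ or to $W[g]$. So in $W[K]$ the forcing $\E$ is still ${\leq}\lambda$-closed, and $\Q$ is still $\lambda^+$-c.c.\ because $\lambda^{<\lambda}=\lambda$ there. By Easton's lemma again, $H$ adds no $\lambda$-sequences of ordinals to $W[K][g]$, as desired.

In $W[g]$ the set $P_\kappa\lambda$ has size $\lambda$, since $\Q$ is ${<}\kappa$-closed and $\lambda^{<\lambda}=\lambda$ in $W$. It follows that $V^*$ and $W[g]$ have the same $P_\kappa\lambda$, the same subsets of it, and the same $\lambda$-sequences of such subsets. Therefore the set
\[\{X\subseteq P_\kappa\lambda\mid j[\lambda]\in j(X)\}\in V^*\]
derived from \eqref{lift} is a normal fine $\kappa$-complete ultrafilter in $V^*$. Thus $\kappa$ is $\lambda$-supercompact in $V^*$.

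Finally, let $\delta$ be regular in $V$. We check that the $\delta$-sequences of ordinals in $V^*$ are added by a $\delta$-small forcing. If $\delta\leq\lambda$, they lie in $W[g]$. By Easton's lemma and the closure of tails, they are then added by $\P_\zeta*\dot\Q^F_{[\zeta,\delta]}$, where $\zeta=\max(C\cap(\delta+1))$. This forcing is $\delta$-small by Lemma \ref{menas}.

Suppose $\delta>\lambda$. Since $|\P|\leq\lambda$, any antichain of $\S$ of size $\lambda^{++}$ in $W$ would have a subset of that size in $V$. So $\S$ is $\lambda^{++}$-c.c.\ in $W$. As $\Q^F_{[\lambda_0,\delta]}$ is $\delta^+$-Knaster in $W$, the product $\Q^F_{[\lambda_0,\delta]}\times\S$ is $\delta^+$-c.c.\ there. The remaining factor $\Q^F_{(\delta,\infty)}$ is ${\leq}\delta$-closed in $W$. Hence the $\delta$-sequences are added by $\P*(\dot\Q^F_{[\lambda_0,\delta]}\times\check\S)$, which is $\delta$-small because $|\S|\leq\theta\leq F(\delta)$.

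It follows that $V^*$ has the same cofinalities and cardinals as $V$, and that $2^\delta\leq F(\delta)$ in $V^*$ for all regular $\delta$. We have added $F(\delta)$ distinct Cohen subsets to each such $\delta$, so equality holds. This proves Theorem \ref{maintheorem}.\qed

\section{Open Questions}

Cody, Friedman and Honzik \cite{CFH} ask when a whole class of partially supercompact cardinals can be preserved at once. As in their proof, an obstacle is that the auxiliary forcing depends on the embedding. Ben Shalom \cite{BenShalom} showed that Woodin's auxiliary forcing can be omitted when one forces $2^\kappa=\kappa^{++}$ at a measurable cardinal, and likewise for certain larger values of $2^\kappa$. This suggests the following.

\begin{question}
Under the hypotheses of Theorem \ref{maintheorem}, is $\kappa$ already $\lambda$-supercompact in $W[g\times H]$?
\end{question}

They also ask whether $H(F(\lambda))\subseteq M$ can be weakened to the agreement of $V$ and $M$ about cardinals up to $F(\lambda)$. Apart from the choice of seeds in \eqref{seeds}, our proof uses that inclusion only through \eqref{bounded}, in the proof of Lemma \ref{middle}.

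\begin{question}
If $V$ and $M$ are only assumed to have the same cardinals up to $F(\lambda)$, can an $N$-generic for $\B_1$ be added by a ${\leq}\lambda$-closed forcing over $W$ that preserves cardinals and keeps $2^\delta\leq F(\delta)$ for all regular $\delta$?
\end{question}

\end{document}
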